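\documentclass[reqno,11pt]{amsart}
\usepackage{mathtools,amssymb,enumerate,geometry}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\Jb}{\mathbf J}
\newcommand{\jb}{\mathbf j}
\newcommand{\xv}{\mathbf x}
\newcommand{\yv}{\mathbf y}
\newcommand{\av}{\mathbf a}
\newcommand{\pv}{\mathbf p}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm d}

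\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[An Elementary Construction of Bulk Vortices]{An Elementary Construction of
Bulk Vortices in Strong Magnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the two-dimensional Ginzburg-Landau functional with an applied field
equal to a small fraction $b$ of the second critical one. Correggi and Kachmar
proved that its minimizers have small disjoint vortex balls of positive degree
whose distribution is almost uniform. We give a short, self-contained proof of
this theorem, with an error which is a power of $b$ instead of a power of
$1/|\log b|$. Stokes' formula shows that there are enough balls of positive
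degree, and we then select as many as are needed. No lower bound on the energy
of a vortex is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Superconductivity and Critical Magnetic Fields}

The response of a type-II superconductor to an applied magnetic field changes at
three critical values. Below $H_{\mathrm c1}$ the field is expelled. Between
$H_{\mathrm c1}$ and $H_{\mathrm c2}$ it enters the sample through
{\it vortices}, which are expected to form the lattice predicted by Abrikosov
\cite{Ab}. Between $H_{\mathrm c2}$ and $H_{\mathrm c3}$ only a boundary layer is
superconducting, and beyond $H_{\mathrm c3}$ the sample is normal. The monographs
\cite{FH,SS3} describe these phases within the Ginzburg-Landau (GL) theory.

This paper concerns fields below $H_{\mathrm c2}$ but of the same order. Vortices
are hard to detect there, because their mutual distance is comparable to the size
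of their cores. Their existence was established by Correggi and Kachmar \cite{CK},
and our purpose is to give an elementary proof of their theorem.

\subsection{The Ginzburg-Landau functional}

We adopt the setting and notation of \cite{CK}. The cross section of the sample is
a smooth, bounded, simply connected domain $\Omega\subset\R^2$, with unit normal
$\boldsymbol\nu$. The GL parameter is $1/\eps$ and the applied field is
$h_{\mathrm{ex}}=b\eps^{-2}$, with $0<b<1$. The energy
\begin{equation}\label{eq:GL}
\cE_{b,\eps}(\Psi,\Ab)=\int_\Omega\Bigl(\bigl|(\nabla-\ii b\eps^{-2}\Ab)\Psi\bigr|^2
+\frac1{2\eps^2}(1-|\Psi|^2)^2+\frac{b^2}{\eps^4}|\curl\Ab-1|^2\Bigr)\diff\xv
\end{equation}
is minimized over
\[
\cH=\bigl\{(\Psi,\Ab)\in H^1(\Omega;\C)\times H^1(\Omega;\R^2)\colon
\Div\Ab=0\text{ in }\Omega,\ \boldsymbol\nu\cdot\Ab=0\text{ on }\partial\Omega\bigr\}.
\]
We take two standard facts from \cite{FH,SS3}. First, there is a field
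$\Fb\in H^1(\Omega;\R^2)$ with $\curl\Fb=1$ and $\Div\Fb=0$ in $\Omega$, and
$\boldsymbol\nu\cdot\Fb=0$ on $\partial\Omega$. Second, minimizers
$(\Psi_*,\Ab_*)\in\cH$ exist and are smooth in $\Omega$.

In these units $H_{\mathrm c1}$ is of order $|\log\eps|$ and
$H_{\mathrm c2}\sim\eps^{-2}$. For $|\log\eps|\ll h_{\mathrm{ex}}\ll\eps^{-2}$,
Sandier and Serfaty \cite{SS1} showed that the vortices are uniformly distributed.
For fixed $b$, they proved in \cite{SS2} that the energy is uniformly distributed,
with a density given by an effective model; the density of superconductivity was
then studied in \cite{HK}. The vortex construction of \cite{CK}, for $b$ small and
fixed, builds on these results.

\subsection{Vortex structure}

The following notion is the one used in \cite{CK}.

\begin{definition}[Vortex balls]\label{def:ball}
\mbox{}\\
An open disk $B$ is a vortex ball of degree $d\in\Z$ for $\Psi_*$ if
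$\overline B\subset\Omega$, $|\Psi_*|\geq\frac12$ on $\partial B$, and
$\deg(\Psi_*,\partial B)=d$.
\end{definition}

We write $\mathscr L$ for the Lebesgue measure on $\Omega$ and $\delta_\av$ for
the Dirac mass at $\av$. For a finite signed measure $\mu$, the norm
$\|\mu\|_{C_0^{0,1}(\Omega)^*}$ is the supremum of $|\int\varphi\diff\mu|$ over
all $\varphi$ with compact support in $\Omega$ such that
$|\varphi(\xv)-\varphi(\yv)|\leq|\xv-\yv|$ for $\xv,\yv\in\Omega$.

\begin{theorem}[Existence and distribution of vortex balls]\label{thm:main}
\mbox{}\\
There are constants $b_0\in(0,1)$ and $C>0$, depending at most on $\Omega$, with
the following property. If $0<\eps\leq b\leq b_0$, every minimizer
$(\Psi_*,\Ab_*)$ of \eqref{eq:GL} has a finite family of disjoint vortex balls
$(B(\av_i,\varrho_i))_{i\in\cI}$ such that:
\begin{enumerate}[\rm i)]
\item their degrees and radii satisfy
\[
1\leq d_i\leq Cb^{-2/5},\qquad \varrho_i\leq b^{1/20}\,b^{-1/2}\eps;
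\]
\item their distribution satisfies
\begin{equation}\label{eq:main}
\Bigl\|b^{-1}\eps^2\sum_{i\in\cI}2\pi d_i\delta_{\av_i}-\mathscr L
\Bigr\|_{C_0^{0,1}(\Omega)^*}\leq Cb^{1/20}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[The theorem of Correggi and Kachmar]
\mbox{}\\
The main result of \cite{CK} (Theorem~1.3 in the arXiv version) provides, for any
$b_1\in(0,b_0]$, a threshold $\eps_0$ such that for $b_1<b<b_0$ and $\eps<\eps_0$
there are disjoint vortex balls with positive degrees and radii at most
$|\log b|^{-2}b^{-1/2}\eps$. The norm in \eqref{eq:main} is bounded there by
$\mathrm r(b)+o_\eps(1)$, uniformly in $b\in[b_1,b_0]$, where $\mathrm r(b)\to0$
as $b\to0_+$.

Theorem~\ref{thm:main} contains this statement. It suffices to decrease $b_0$ so
that $b^{1/20}\leq|\log b|^{-2}$ on $(0,b_0]$, and to take $\eps_0=b_1$ and
$\mathrm r(b)=Cb^{1/20}$. The function $\mathrm r(b)$ obtained in \cite{CK} is at
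least of order $|\log b|^{-1/2}$. We have not optimized our exponents.
\end{remark}

The proof has three steps:
\begin{enumerate}
\item ({\it upper bound}) an explicit trial state gives a rough bound on the
energy, so that most cells of a suitable grid have moderate energy;
\item ({\it counting}) in such a cell, Stokes' formula shows that the balls of
positive degree carry {\it at least} the expected vorticity, up to a small error;
\item ({\it selection}) we retain balls one at a time, and stop when the expected
vorticity is reached.
\end{enumerate}

The last step is the source of the simplification. In \cite{CK} the sum of the
positive degrees is also bounded from above. This is done by matching the
Jerrard--Sandier lower bound \cite{J,Sa} with the sharp asymptotics of the
effective energy as $b\to0_+$. After the selection, no such bound is needed. We
can thus do without the effective model, the local energy asymptotics, the ball
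growth lower bound, the Jacobian estimate, and the elliptic estimates on the
induced field.

\begin{remark}[Origin of the tools]
\mbox{}\\
The first two steps use known ideas, and we prove what we need of them. The order
of the upper bound is known from \cite{SS2}, and our trial state is a piecewise
linear version of Abrikosov's series \cite{Ab}. The division into good and bad
cells comes from \cite{CK}, which follows \cite{CRY}. Covering a level set of the
modulus by means of the coarea formula and merging disks is the usual starting
point of the ball construction, see \cite{Sa} and \cite[Chpt.~4]{SS3}.
Normalizing the current to compute degrees is a familiar device from Jacobian
estimates, see \cite{JS} and \cite[Chpt.~6]{SS3}.
\end{remark}

\begin{remark}[Discarded balls]
\mbox{}\\
As in \cite{CK}, the balls need not cover all the zeros of $\Psi_*$. In the course
of their proof, Correggi and Kachmar also obtain a bound on the degrees which is
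independent of $b$, and show that few balls in the good cells have negative
degree. These facts are not part of their theorem, and our argument does not
recover them.
\end{remark}

\section{Energy Upper Bound}

\subsection{Scaling}

Throughout the paper $0<\eps\leq b\leq10^{-20}$, and $C$ denotes positive
constants depending at most on $\Omega$. We introduce a small parameter and the
magnetic length,
\begin{equation}\label{eq:param}
\eta:=b^{1/20}\leq\tfrac1{10},\qquad \lambda:=b^{-1/2}\eps\leq\sqrt b=\eta^{10}.
\end{equation}
We fix a minimizer $(\Psi_*,\Ab_*)$ and set, for
$\xv\in\Omega_\lambda:=\lambda^{-1}\Omega$,
\[
\psi(\xv):=\Psi_*(\lambda\xv),\qquad \Ab(\xv):=\lambda^{-1}\Ab_*(\lambda\xv),
\qquad h:=\curl\Ab .
\]
With $\nabla_\Ab:=\nabla-\ii\Ab$, a change of variables gives
\begin{equation}\label{eq:w}
\cE_{b,\eps}(\Psi_*,\Ab_*)=\int_{\Omega_\lambda}w\diff\xv,\qquad
w:=|\nabla_\Ab\psi|^2+\frac1{2b}(1-|\psi|^2)^2+\lambda^{-2}(h-1)^2 .
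\end{equation}
We will use the diamagnetic inequality
$\bigl|\nabla|u|\bigr|\leq|\nabla_\Ab u|$, which holds a.e.\ for any locally
Lipschitz $u$ and any real vector potential.

\subsection{The trial state}

\begin{proposition}\label{prop:ub}
We have $\int_{\Omega_\lambda}w\diff\xv\leq C\lambda^{-2}|\log b|$.
\end{proposition}

\begin{proof}
Let $\Ab_0(\xv):=(0,x_1)$. Writing $x_1=n+t$, with $n\in\Z$ and $0\leq t<1$, we
define a locally Lipschitz function on $\R^2$ by
\[
u(\xv):=(1-t)\,\ee^{\ii nx_2}+t\,\ee^{\ii(n+1)x_2}.
\]
Direct computation gives
\begin{gather*}
\nabla_{\Ab_0}u=\ee^{\ii nx_2}(\ee^{\ii x_2}-1)\,\bigl(1,\ \ii t(1-t)\bigr),\\
|u|^2=1-4t(1-t)\sin^2\tfrac{x_2}2\geq\max\bigl\{(2t-1)^2,\ \cos^2\tfrac{x_2}2\bigr\}.
\end{gather*}
Hence $|\nabla_{\Ab_0}u|\leq3$. Moreover, on each rectangle
$R=[n,n+1]\times[2\pi m,2\pi(m+1)]$, $n,m\in\Z$, with center $\pv$, we have
\[
|u(\xv)|\geq\max\bigl\{2|x_1-p_1|,\ \pi^{-1}|x_2-p_2|\bigr\}\geq\tfrac15|\xv-\pv|.
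\]
The function $v:=u\,(|u|^2+b)^{-1/2}$ satisfies
\[
|\nabla_{\Ab_0}v|\leq\frac{2|\nabla_{\Ab_0}u|}{(|u|^2+b)^{1/2}},\qquad
1-|v|^2=\frac b{|u|^2+b},
\]
and therefore
\begin{equation}\label{eq:rect}
\int_R\Bigl(|\nabla_{\Ab_0}v|^2+\frac1{2b}(1-|v|^2)^2\Bigr)\diff\xv
\leq C\int_R\frac{\mathrm d\xv}{|\xv-\pv|^2+b}\leq C|\log b| .
\end{equation}
Since $\Omega$ is simply connected, $\Fb=\Ab_0+\nabla\chi$ for a real function
$\chi$. Let $\Psi(\xv):=\ee^{\ii\chi(\xv)/\lambda^2}v(\xv/\lambda)$. Then
$(\Psi,\Fb)\in\cH$, and $\cE_{b,\eps}(\Psi,\Fb)$ is the integral over
$\Omega_\lambda$ of the first integrand in \eqref{eq:rect}. At most
$C\lambda^{-2}$ rectangles meet $\Omega_\lambda$, so the claim follows from the
minimality of $(\Psi_*,\Ab_*)$.
\end{proof}

\section{Vortex Construction in a Good Cell}

\subsection{Main statement}

We tile the plane with closed squares $Q$ of side $\eta^{-3}$, called {\it cells}.
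A cell is {\it good} if
\begin{equation}\label{eq:good}
Q\subset\Omega_\lambda\qquad\text{and}\qquad
\int_Qw\diff\xv\leq\eta^{-2}|Q|=\eta^{-8}.
\end{equation}
In this section vortex balls refer to the rescaled function $\psi$.

\begin{proposition}\label{prop:cell}
The interior of any good cell $Q$ contains finitely many disjoint vortex balls,
of radii less than $\eta$, whose degrees satisfy
\[
1\leq d_i\leq C\eta^{-8},\qquad 2\pi\sum_id_i\geq(1-9\eta)|Q| .
\]
\end{proposition}

\subsection{Preliminary estimates}

Both bounds on the degrees come from Stokes' formula.

\begin{lemma}\label{lem:deg}
Let $D\subset\Omega_\lambda$ be a closed disk or square with $|\psi|\geq\frac12$
on $\partial D$, and let $d=\deg(\psi,\partial D)$. Then
\begin{align}
\Bigl|2\pi d-\int_Dh\diff\xv\Bigr|&\leq2\int_{\partial D}|\nabla_\Ab\psi|,
\label{eq:deg1}\\
|d|&\leq C\int_D(1+w)\diff\xv.\label{eq:deg2}
\end{align}
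\end{lemma}

\begin{proof}
Fix a smooth $f\colon[0,\infty)\to\R$ with $f(s)=1/s$ for $s\geq\frac14$, and set
\[
\jb:=\Imag(\overline\psi\,\nabla_\Ab\psi),\qquad \Jb:=f(|\psi|^2)\,\jb .
\]
On $\partial D$ we have $\Jb=\nabla\theta-\Ab$, where $\theta$ is a local phase of
$\psi$. If $\boldsymbol\tau$ is the positively oriented unit tangent, it follows that
\[
2\pi d-\int_Dh\diff\xv=\int_{\partial D}\Jb\cdot\boldsymbol\tau
=\int_D\curl\Jb\diff\xv .
\]
The first equality gives \eqref{eq:deg1}, because
$|\Jb|\leq|\nabla_\Ab\psi|/|\psi|\leq2|\nabla_\Ab\psi|$ on $\partial D$. Next, the
operators $P_k:=\partial_k-\ii A_k$ satisfy $[P_1,P_2]=-\ii h$, whence
\[
\curl\Jb=f'(|\psi|^2)\,\nabla|\psi|^2\times\jb
+f(|\psi|^2)\Bigl(2\Imag\bigl(\overline{P_1\psi}\,P_2\psi\bigr)-h|\psi|^2\Bigr).
\]
Both $|\jb|$ and $\frac12\bigl|\nabla|\psi|^2\bigr|$ are at most
$|\psi||\nabla_\Ab\psi|$, and the functions $f(s)$, $sf(s)$, $sf'(s)$ are bounded.
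Thus $|\curl\Jb|\leq C(|\nabla_\Ab\psi|^2+|h|)$. Since
$|h|\leq2+(h-1)^2\leq2+w$, we obtain \eqref{eq:deg2}.
\end{proof}

\subsection{Construction of the balls}

\begin{proof}[Proof of Proposition~\ref{prop:cell}]
{\it Step 1: covering a level set.} Let $\rho:=|\psi|$, a Lipschitz function on
$Q$. By the diamagnetic and Young inequalities,
$|\nabla\rho|\,|1-\rho^2|\leq\sqrt{b/2}\,w$. Where $\rho\leq\frac34$ we have
$1-\rho^2\geq\frac7{16}$, and so $|\nabla\rho|\leq2\sqrt b\,w$. Let $\mathscr H^1$
be the one-dimensional Hausdorff measure. The coarea formula, \eqref{eq:param} and
\eqref{eq:good} yield
\[
\int_{1/2}^{3/4}\mathscr H^1\bigl(Q\cap\{\rho=t\}\bigr)\diff t
=\int_{Q\cap\{\frac12<\rho<\frac34\}}|\nabla\rho|\diff\xv
\leq2\eta^{10}\eta^{-8}=2\eta^2 .
\]
We can therefore fix $t\in(\frac12,\frac34)$ such that the compact set
$\Gamma:=Q\cap\{\rho=t\}$ has $\mathscr H^1(\Gamma)\leq8\eta^2<\eta$. By the
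definition of $\mathscr H^1$ and compactness, $\Gamma$ is covered by finitely many
open disks whose radii have sum less than $\eta$.

If two of these disks, of radii $r$ and $r'$, have intersecting closures, we
replace them by one open disk of radius $r+r'$ containing both. After finitely
many replacements, $\Gamma$ is covered by open disks $B_i$ with disjoint closures,
and the sum of the radii is still less than $\eta$.

\smallskip
{\it Step 2: choice of a contour.} For $0<s<\eta^{-2}$, consider the concentric
square $Q_s:=\{\xv\in Q\colon\dist(\xv,\partial Q)\geq s\}$. Its area is
\begin{equation}\label{eq:area}
|Q_s|\geq(1-2\eta)^2|Q|\geq(1-4\eta)|Q| .
\end{equation}
The function $\dist(\cdot,\partial Q)$ is $1$-Lipschitz, so the values of $s$ for
which $\partial Q_s$ meets some $\overline{B_i}$ form a set of measure at most
$2\eta$. The remaining values have measure at least $\frac12\eta^{-2}$. On the
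other hand, by the Cauchy--Schwarz inequality and \eqref{eq:good},
\[
\int_0^{\eta^{-2}}\Bigl(\int_{\partial Q_s}|\nabla_\Ab\psi|\Bigr)\diff s
\leq\int_Q|\nabla_\Ab\psi|\diff\xv\leq\eta^{-3}\eta^{-4}=\eta^{-7}.
\]
Hence we can fix $s$ such that $\partial Q_s$ meets no $\overline{B_i}$ and
\begin{equation}\label{eq:contour}
\int_{\partial Q_s}|\nabla_\Ab\psi|\leq2\eta^{-5}=2\eta|Q| .
\end{equation}
Each $\overline{B_i}$ is either contained in the interior of $Q_s$ or disjoint
from $Q_s$. From now on we keep only the disks of the first kind.

\smallskip
{\it Step 3: the disks are vortex balls.} The set
$U:=Q_s\setminus\bigcup_iB_i$ is connected, since a segment joining two of its
points can be diverted along the circles $\partial B_i$. As $U$ does not meet
$\Gamma$, either $\rho>t$ on $U$ or $\rho<t$ on $U$. We have
$|U|\geq|Q_s|-\pi\eta^2\geq1$, so the second alternative would give
\[
\int_Uw\diff\xv\geq\frac1{2b}\Bigl(\frac7{16}\Bigr)^2\geq\frac{\eta^{-20}}{11}
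>\eta^{-8},
\]
contrary to \eqref{eq:good}. Thus $|\psi|>\frac12$ on $U$, which contains
$\partial Q_s$ and all the circles $\partial B_i$. Consequently each $B_i$ is a
vortex ball, and the degrees $d_i$ of these balls add up to
$\deg(\psi,\partial Q_s)$.

\smallskip
{\it Step 4: the degrees.} By \eqref{eq:param}, \eqref{eq:w} and \eqref{eq:good},
\[
\int_Q|h-1|\diff\xv\leq\eta^{-3}\lambda\,\eta^{-4}\leq\eta^3\leq\eta|Q| .
\]
Applying \eqref{eq:deg1} to $Q_s$, and using \eqref{eq:area} and
\eqref{eq:contour}, we get
\[
2\pi\sum_id_i\geq|Q_s|-\int_Q|h-1|\diff\xv-2\int_{\partial Q_s}|\nabla_\Ab\psi|
\geq(1-9\eta)|Q| .
\]
Removing the balls with $d_i\leq0$ does not decrease the left-hand side. Finally,
\eqref{eq:deg2} gives $d_i\leq C\int_Q(1+w)\diff\xv\leq C\eta^{-8}$.
\end{proof}

\section{Selection of the Balls and Proof of Theorem~\ref{thm:main}}

We return to the original variables, in which the cells $\lambda Q$ have side
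$\lambda\eta^{-3}\leq\eta^7$. Let $G\subset\Omega$ be the union of the squares
$\lambda Q$ with $Q$ good. The squares which are not contained in $\Omega$ cover
an area at most $C\eta^7$ of $\Omega$, because $\partial\Omega$ is smooth. The
other cells which are not good satisfy $|Q|\leq\eta^2\int_Qw\diff\xv$. Hence, by
Proposition~\ref{prop:ub} and $|\log b|=20|\log\eta|$,
\begin{equation}\label{eq:bad}
|\Omega\setminus G|\leq C\eta^7+\lambda^2\eta^2\int_{\Omega_\lambda}w\diff\xv
\leq C\eta^7+C\eta^2|\log b|\leq C\eta .
\end{equation}

Applying Proposition~\ref{prop:cell} in every good cell and scaling back, we
obtain disjoint vortex balls $B(\av_i,\varrho_i)\subset G$ for $\Psi_*$. They
satisfy $\varrho_i\leq\eta\lambda$ and $1\leq d_i\leq C\eta^{-8}$, which is
assertion i). It remains to choose a subfamily for which ii) holds. We assign to
each ball the mass
\[
m_i:=2\pi\lambda^2d_i=2\pi b^{-1}\eps^2d_i,\qquad
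0<m_i\leq C\eta^{20}\eta^{-8}=C\eta^{12}.
\]

Partition the plane into half-open squares of side $\eta$, and group the good
cells $\lambda Q$ according to the square which contains their center. Let $G_k$
be the union of the cells in the $k$-th nonempty group. There are at most
$C\eta^{-2}$ sets $G_k$, they partition $G$ up to a null set, and
$\diam G_k\leq\sqrt2(\eta+\eta^7)\leq2\eta$.

By Proposition~\ref{prop:cell}, the balls in $G_k$ have total mass at least
$(1-9\eta)|G_k|>0$. We pick them one at a time, in any order, and stop as soon as
their total mass reaches this value. If $\cI_k$ indexes the balls picked and
$M_k:=\sum_{i\in\cI_k}m_i$, then
\[
0\leq M_k-(1-9\eta)|G_k|\leq C\eta^{12}.
\]
Summing over $k$, we find
\begin{equation}\label{eq:mass}
\sum_k\bigl|M_k-|G_k|\bigr|\leq9\eta|\Omega|+C\eta^{-2}\eta^{12}\leq C\eta,
\qquad\sum_kM_k\leq C .
\end{equation}

Set $\cI:=\bigcup_k\cI_k$, and let $\varphi$ be a $1$-Lipschitz function with
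compact support in $\Omega$. Then $|\varphi|\leq\diam\Omega$, and $\varphi$ varies
by at most $2\eta$ on each $G_k$. Comparing $\varphi$ on $G_k$ with its value at
one point of $G_k$, we get
\[
\Bigl|\sum_{i\in\cI_k}m_i\varphi(\av_i)-\int_{G_k}\varphi\diff\xv\Bigr|
\leq(\diam\Omega)\,\bigl|M_k-|G_k|\bigr|+2\eta\,(M_k+|G_k|).
\]
We sum over $k$ and use \eqref{eq:bad} and \eqref{eq:mass} to conclude that
\[
\Bigl|b^{-1}\eps^2\sum_{i\in\cI}2\pi d_i\varphi(\av_i)
-\int_\Omega\varphi\diff\xv\Bigr|
\leq C\eta+(\diam\Omega)\,|\Omega\setminus G|\leq Cb^{1/20}.
\]
Taking the supremum over $\varphi$ gives \eqref{eq:main}, and
Theorem~\ref{thm:main} is proved.\qed

\end{document}
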